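# Narrow lattice solitons at degenerate critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narrow solitons at a nondegenerate critical point of a lattice obey a known rule. They are unstable at a maximum or a saddle point, and stable at a minimum unless the nonlinearity is supercritical. We determine how much of this rule survives without nondegeneracy. Our main result is that every sufficiently narrow soliton near a local maximum of a nonconstant real-analytic lattice is unstable. This holds in every dimension and for every energy-subcritical power. The maximum may be arbitrarily degenerate or non-isolated, and no symmetry is assumed. The other two parts of the rule fail in dimensions $d\ge2$, where there are stable solitons at saddle points and unstable solitons at strict minima. At an analytic minimum, stability is decided by the Hessian of an averaged lattice outside a small window, even in the critical case.

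## 1. Introduction

Self-trapped laser beams and attractive Bose–Einstein condensates in a modulated medium are described by the nonlinear Schrödinger equation (NLS)

$$
iA_z=-\Delta A-|A|^{p-1}A+V(Nx)A,\qquad x\in\mathbb R^d. \tag{1}
$$

Here $V$ is the lattice and $1/N$ is its length scale. We take $p>1$, with $p<(d+2)/(d-2)$ if $d\ge3$. The nonlinearity is *subcritical*, *critical* or *supercritical* according as $p$ is less than, equal to or greater than $1+4/d$.

Solitons much narrower than $1/N$ were constructed by Floer and Weinstein [2]. Their stability was studied by Oh [3], by Grillakis, Shatah and Strauss [4], and in the critical case by Lin and Wei [5]. Sivan, Fibich, Efremidis and Bar-Ad [1] treated all $d$ and $p$ by perturbation analysis and obtained the rule stated in the abstract. These results read the stability from the Hessian of $V$. Narrow solitons also exist at degenerate critical points [7, 8], and their Morse index has been computed under structural hypotheses on $V$ [10, 11].

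In this paper we assume nothing about an extremum except that $V$ is analytic near it. The difficulty is that $V$ need not be concave, or even superharmonic, near a degenerate maximum. Several solitons may concentrate there, at unknown distances from it. Each sees a local average of $V$, and averaging can create wells that $V$ does not have. We prove that this never happens close to an analytic maximum.

The paper is organized as follows. Section 2 lists the models. Section 3 defines narrow solitons and the averaged lattice $W$. Section 4 gives a stability criterion for bounded lattices, examines the slope and spectral conditions, and proves the main result, Theorem 4.2. Its key ingredient is a moment inequality for the NLS ground state, Lemma 4.2. Section 5 bounds the instability rate, and Section 6 compares with earlier work. The longer proofs are in the appendices. Table 1 summarizes the results.

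| | maximum | saddle point | minimum |
|---|---|---|---|
| Nondegenerate [1, 3–5] | unstable | unstable | stable |
| Analytic, any degeneracy | **always unstable** | both cases occur | both cases occur |

*Table 1. Narrow solitons for $d\ge2$ and $p\le1+4/d$. For $p>1+4/d$ they are all unstable.*

## 2. Physical models

With $p=3$, Eq. (1) models a Kerr slab waveguide ($d=1$), a bulk Kerr medium ($d=2$), and a condensate or an ultrashort pulse ($d=3$). Lattices formed by finitely many interfering waves are trigonometric polynomials, so they are analytic. Degenerate extrema occur when harmonics are balanced, as in $\cos x-\frac14\cos2x$ at $x=0$. They also occur whenever a lattice has ridges or depends on fewer than $d$ coordinates.

We study solitons near $x=0$. Throughout, $V$ is real, bounded, measurable and continuous at $0$. Periodicity is not needed. A constant can be removed from $V$ by a phase factor, so we set $V(0)=0$.

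## 3. Narrow lattice solitons

A lattice soliton is a solution $A=e^{i\nu z}u(x)$ of (1) with $0<u\in H^1$. Fix $\nu_0>0$ with $\nu_0+\inf V>0$, and let $\nu\ge\nu_0$. Put

$$
\varepsilon=\frac N{\sqrt\nu},\qquad y=\frac{Nx-\xi}{\varepsilon},\qquad u(x)=\nu^{1/(p-1)}v(y).
$$

The relative width $\varepsilon$ is the parameter $\tilde N$ of [1], and $\xi$ is the centre. Then

$$
-\Delta v+(1+U)v=v^p,\qquad U(y)=\nu^{-1}V(\xi+\varepsilon y), \tag{2}
$$

and $\gamma\le1+U\le1/\gamma$ for a fixed $\gamma>0$.

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^p$. It decays exponentially, and $|\nabla Q|+|\nabla^2Q|\le CQ$. The kernel of $L^0=-\Delta+1-pQ^{p-1}$ is spanned by the $\partial_jQ$ [13].

We call the soliton **$\delta$-narrow** if

$$
\varepsilon+|\xi|+\|v-Q\|_{H^1}<\delta,\qquad v-Q\perp\partial_jQ\quad(j=1,\dots,d).
$$

Orthogonality is always in $L^2$. Here it only fixes the centre, by the implicit function theorem. "Sufficiently narrow" means $\delta$-narrow for a small $\delta$. This $\delta$ and the constants in $\lesssim$ depend only on $d,p,V,\nu_0$. Both limits $N\to0$ and $\nu\to\infty$ are therefore covered.

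### 3.1. Effect of the lattice on the soliton profile

Let $K=Q^2/\|Q\|_2^2$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Define the averaged lattice and an error term by

$$
W(\xi,\varepsilon)=\int V(\xi+\varepsilon y)K\,dy,\qquad
\mathcal E(\xi,\varepsilon)=\int\langle y\rangle^2V(\xi+\varepsilon y)^2K\,dy .
$$

We write $\nabla W$ and $\nabla^2W$ for derivatives in $\xi$, and $D=\varepsilon\partial_\varepsilon$.

**Lemma 3.1.** *A sufficiently narrow soliton satisfies $v\lesssim e^{-c|y|}$ and $\|\langle y\rangle(v-Q)\|_{H^2}\lesssim\sqrt{\mathcal E}/\nu$.*

**Proof:** See Appendix A.

### 3.2. Effect of analyticity

Suppose that $V$ is analytic and nonconstant near $0$, and vanishes to order $k$ there. Put $J=k+4$ and

$$
T(y)=\sum_{|a|\le J}\frac{\partial^aV(\xi)}{a!}(\varepsilon y)^a,\qquad W_J=\int TK\,dy .
$$

The function $W_J$ is analytic in $(\xi,\varepsilon)$ near $(0,0)$. Let $\|T\|$ be the largest modulus of a coefficient of $T$.

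**Lemma 3.2.** *The following hold for small $|\xi|$ and small $\varepsilon>0$.*

1. *$\partial_\xi^aD^j(W-W_J)=O(\varepsilon^{J+1})$ for $|a|+j\le2$.*
2. *If $0$ is a local maximum (minimum) of $V$, then $W<0$ ($W>0$). In both cases $|W|\asymp\|T\|\gtrsim\varepsilon^k$ and $\mathcal E\lesssim W^2$.*
3. *If $(\xi,\varepsilon)$ belongs to a sufficiently narrow soliton, then $|W|\le\sqrt{\mathcal E}\lesssim\varepsilon^2$.*

**Proof:** See Appendix A.

## 4. Stability and instability of lattice solitons

Stability means orbital stability in $H^1$ modulo phase. In the rescaled variables, a perturbation $a+ib$ evolves to first order by $a_z=L_-b$, $b_z=-L_+a$, where

$$
L_+=-\Delta+1+U-pv^{p-1},\qquad L_-=-\Delta+1+U-v^{p-1}.
$$

Since $v>0$, the operator $L_-$ is nonnegative with kernel $\mathbb Rv$, and it is coercive on $v^\perp$.

The *slope condition* asks that the power $\int u^2$ increase with $\nu$. The *spectral condition* asks that $L_+$ have exactly one negative eigenvalue. When $L_+$ is invertible, the two together amount to positivity of $L_+$ on $v^\perp$. We use the standard criterion in the following form.

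**Theorem 4.1.** *(i) If $\langle L_+f,f\rangle\ge c\|f\|_{H^1}^2$ on $v^\perp$ for some $c>0$, the soliton is stable.*

*(ii) If $\langle L_+f,f\rangle<0$ for some real $f\perp v$, the soliton is unstable. The rescaled linearization then has a real eigenvalue $\omega>0$ with $\omega^2\ge-\langle L_+f,f\rangle/\langle L_-^{-1}f,f\rangle$.*

Part (i) is proved in [4, 14]. Part (ii) is also classical (compare [19] and [1, Theorem 4.1]). Appendix B gives a proof that allows $p<2$ and a kernel of $L_+$.

Introduce the matrices

$$
H=\varepsilon^2\nabla^2W,\qquad
M=\begin{pmatrix}H&\varepsilon\nabla DW\\ \varepsilon(\nabla DW)^T&(D^2+2D)W\end{pmatrix}.
$$

Let $M_*=H$ in the subcritical case and $M_*=M$ in the critical case. The next result needs no smoothness of $V$.

**Proposition 4.1.** *There is $C_0$ such that every sufficiently narrow soliton satisfies $\varepsilon|\nabla W|\le C_0\mathcal E/\nu$ and the following.*

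1. *If $p\le1+4/d$ and $\lambda_{\min}(M_*)>C_0\mathcal E/\nu$, it is stable.*
2. *If $p\le1+4/d$ and $\lambda_{\min}(M_*)<-C_0\mathcal E/\nu$, or if $p>1+4/d$, it is unstable, with a real positive eigenvalue.*
3. *If $\lambda_{\min}(H)<-C_0\mathcal E/\nu$, then $L_+$ has at least two negative eigenvalues. The linearization of (1) then has a real eigenvalue $\Omega\ge N|\lambda_{\min}(\nabla^2W)|^{1/2}$.*

**Proof:** See Appendix C.

At an analytic extremum, Lemma 3.2 and Proposition 4.1 give a constant $C_1$ such that every sufficiently narrow soliton satisfies

$$
C_0\mathcal E/\nu\le C_1\varepsilon^2|W|,\qquad |\nabla W|\le C_1\varepsilon|W|. \tag{3}
$$

### 4.1. Slope condition

In the critical case the last row and column of $M$ account for the slope condition. At an analytic minimum they impose nothing further.

**Lemma 4.1.** *Let $V$ be analytic and nonconstant near a local minimum at $0$, and let $C_1>0$. For all small $(\xi,\varepsilon)$ with $\varepsilon>0$, the inequalities $|\nabla W|\le C_1\varepsilon W$ and $\lambda_{\min}(H)\ge8C_1\varepsilon^2W$ imply $\lambda_{\min}(M)>C_1\varepsilon^2W$.*

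**Proof:** See Appendix D.

### 4.2. Spectral condition

If $K$ were Gaussian, $DW$ would be a positive multiple of $\varepsilon^2\Delta W$. Then $W$ could not decrease with $\varepsilon$ along a curve of its local minima, so no such curve could issue from a maximum of $V$. The kernel $K$ satisfies no heat equation, and the next lemma is the substitute.

**Lemma 4.2.** *Let $1<p\le1+4/d$ and $m>0$. Let $P\ge0$ be a polynomial on $\mathbb R^d$ of degree at most $m$, with*

$$
\int PK=1,\qquad\int(y\cdot\nabla P)K=m,\qquad\int\big((y\cdot\nabla)^2P\big)K\le m^2 .
$$

*Then $\int(\Delta P)K>0$.*

**Proof:** See Appendix E.

**Lemma 4.3.** *Let $p\le1+4/d$, let $V$ be analytic and nonconstant near a local maximum at $0$, and let $C_1>0$. There is $c>0$ such that, for all small $(\xi,\varepsilon)$ with $\varepsilon>0$,*

$$
|\nabla W|\le C_1\varepsilon|W|\quad\Longrightarrow\quad
\lambda_{\min}(\nabla^2W)\le-\frac{c\,|W|}{\varepsilon^2+|\xi|^2}.
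$$

**Proof:** See Appendix D.

### 4.3. Stability results

**Theorem 4.2.** *Let $d\ge1$, and let $V$ be bounded on $\mathbb R^d$, and real-analytic and nonconstant near $0$.*

1. *If $0$ is a local maximum of $V$, then **every** sufficiently narrow soliton is orbitally unstable and has a real positive eigenvalue. For $p\le1+4/d$ it violates the spectral condition.*
2. *If $0$ is a local minimum and $p\le1+4/d$, there is $C$ with the following property. A sufficiently narrow soliton is stable if $\lambda_{\min}(\nabla^2W)\ge CW$, and unstable if $\lambda_{\min}(\nabla^2W)\le-CW$.*

**Proof:** For $p>1+4/d$, part 1 is Proposition 4.1(2). For $p\le1+4/d$, (3) and Lemma 4.3 give

$$
\lambda_{\min}(H)\le-\frac{c\,\varepsilon^2|W|}{\varepsilon^2+|\xi|^2}<-C_1\varepsilon^2|W|\le-C_0\mathcal E/\nu
$$

once $\varepsilon^2+|\xi|^2$ is small. Since $\lambda_{\min}(M)\le\lambda_{\min}(H)$, Proposition 4.1(2) and (3) apply.

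For part 2 take $C=8C_1$. Instability follows from (3) and Proposition 4.1(2). Stability follows from (3) and Proposition 4.1(1), together with Lemma 4.1 in the critical case. $\square$

**Remark 4.1.** At a nondegenerate analytic critical point, $\nabla^2W=\nabla^2V(0)+o(1)$ and $\mathcal E=O(\varepsilon^4)$. The results above then give the whole rule of [1, Proposition 4.2]. In one dimension, an analytic minimum of order $k$ has $\nabla^2W\gtrsim(|\xi|+\varepsilon)^{k-2}\gg W$. All sufficiently narrow solitons there are stable for $p\le5$.

The remaining parts of the rule do not extend to degenerate points.

**Proposition 4.2.** *Let $d\ge2$, $p\le1+4/d$ and $S_j=\sin x_j$. Fix $N$ and let $\nu$ be large.*

1. *The lattice $V=(\sum_jS_j^2)^2-\frac76\sum_jS_j^4$ has an isolated saddle point at $0$, and a stable narrow soliton centred there.*
2. *The lattice $V=(S_1^2-4S_2^2)^2+\sum_{j\ge2}S_j^4$ has a strict minimum at $0$, and an unstable narrow soliton centred there.*

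**Proof:** Both lattices are even, and $L^0$ is invertible on even functions. The implicit function theorem, applied to (2) with $v_+^p$ in place of $v^p$, gives an even solution with $\xi=0$ and $v\to Q$ as $\nu\to\infty$. It is positive by the maximum principle.

Let $V_4$ be the quartic part of $V$. At $\xi=0$ we have $\nabla DW=0$, $\mathcal E=O(\varepsilon^8)$, and

$$
H=\varepsilon^4\!\int(\nabla^2V_4)K+O(\varepsilon^6),\qquad (D^2+2D)W=24\varepsilon^4\!\int V_4K+O(\varepsilon^6).
$$

In case 1, $V_4$ is negative on the axes and positive on the diagonal. Its gradient has components $4x_j(|x|^2-\frac76x_j^2)$, which vanish together only at $0$. By symmetry $\int(\nabla^2V_4)K$ is a multiple of the identity. The multiple is positive because $\Delta V_4=(4d-6)|x|^2$. The spherical mean of $V_4$ is $\big(1-\frac7{2(d+2)}\big)|x|^4>0$. Hence $\lambda_{\min}(M)\gtrsim\varepsilon^4$.

In case 2, $\partial_1^2V_4=12x_1^2-16x_2^2$ has negative average, so $\lambda_{\min}(H)\le-c\varepsilon^4$. Proposition 4.1 applies in both cases. $\square$

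**Remark 4.2.** Analyticity cannot be replaced by smoothness in Theorem 4.2(1). For $d=1$, the function $V=-e^{-1/x^2}(2+\sin x^{-3})$ has a strict maximum at $0$, and its nondegenerate minima accumulate at $0$. Each of these carries stable narrow solitons when $p\le5$, by [2] and Remark 4.1. The example imitates the classical Painlevé–Wintner potential of mechanics.

## 5. Quantitative study of instability

As stressed in [1], an instability matters only if it develops over the available distance. At an analytic maximum the rate is never exponentially small in the width.

**Corollary 5.1.** *In Theorem 4.2(1), let $p\le1+4/d$ and let $V$ vanish to order $k$ at $0$. The linearization of (1) has a real eigenvalue*

$$
\Omega\gtrsim N\Big(\frac{|W|}{\varepsilon^2+|\xi|^2}\Big)^{1/2}\gtrsim N\varepsilon^{k/2}.
$$

**Proof:** Combine Proposition 4.1(3), Lemma 4.3 and Lemma 3.2(2). $\square$

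If the leading Taylor term of $V$ is negative definite, then $|W|\asymp(|\xi|+\varepsilon)^k$, and the first bound gives $\Omega\gtrsim N\varepsilon^{k/2-1}$. For $k=2$ this is the order of the drift rate found in [1].

## 6. Discussion and comparison with previous studies

The stability results in [1, 3–5] depend on the Hessian of $V$. Lin, Wei and Yao [6] add a nonlinear lattice and require a nondegenerate critical point of a combination of the two lattices. Without the nonlinear lattice, this is again nondegeneracy of $V$. Supercritical instability at large frequency is known [15], and we include it for completeness.

Averaging $V$ against $Q^2$ is a standard device [2, 7]. At degenerate points it was used by Grossi [9] to count solutions, by Grossi and Servadei [10] to compute Morse indices, and by Guo, Lin and Wei [12] to prove uniqueness. These works assume homogeneous leading terms and a nondegenerate critical point of the resulting average. Luo, Pan and Peng [11] extend the index computation to a class of non-isolated critical points. The spectral part of Proposition 4.2 is in the spirit of [9, 10].

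To our knowledge, Theorem 4.2 is the first result that covers every analytic maximum and every narrow soliton near it. It needs no homogeneity, no isolation of the critical point, no nondegeneracy of the average, and no location for the centre. The new ingredients are Lemma 4.2 and its combination with curve selection in the space of centres and widths. Curve selection is a familiar tool for the instability of mechanical equilibria (see [20] and its references). The Gaussian argument in Section 4.2 is the non-enhancement principle of scale-space theory [18].

We do not decide stability at a minimum when $|\lambda_{\min}(\nabla^2W)|<CW$. This window has relative size $\varepsilon^2$ compared with the scale $W/\varepsilon^2$ of the Hessian. Strongly anisotropic minima can fall inside it. At general saddle points we have only Proposition 4.1.

## Appendix A. Proof of Lemmas 3.1 and 3.2

**Lemma 3.1.** As $\delta\to0$, $U\to0$ locally uniformly. Since $p$ is energy-subcritical, elliptic regularity gives $v\to Q$ uniformly. Hence $v^{p-1}\le\gamma/2$ outside a fixed ball, and the comparison principle gives the exponential bound.

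The difference $\phi=v-Q$ solves

$$
(-\Delta+1+U)\phi=G\phi-UQ,\qquad G=p\int_0^1(Q+t\phi)^{p-1}dt .
$$

Here $G\to pQ^{p-1}$ uniformly and $G\lesssim e^{-c|y|}$.

Suppose that $\|\phi\|_{H^1}\lesssim\|UQ\|_2$ fails along a sequence with $\delta\to0$. Any weak limit of $\hat\phi=\phi/\|\phi\|_{H^1}$ lies in $\ker L^0$ and is orthogonal to it, so it is zero. Testing the equation with $\hat\phi$ then gives $\gamma\le\int G\hat\phi^2+o(1)\to0$, a contradiction.

Next test the equation with $(R^2+|y|^2)\phi$, where $R^2=2/\gamma$. This gives

$$
\|\langle y\rangle\phi\|_{H^1}\lesssim\|\langle y\rangle(G\phi-UQ)\|_2\lesssim\sqrt{\mathcal E}/\nu .
$$

The equation then gives the $H^2$ bound. $\square$

**Lemma 3.2.** Let $\chi$ be a smooth cutoff, equal to $1$ near $0$ and supported where $V$ is analytic. The contribution of $(1-\chi)V$ to $W$ and its derivatives is $O(e^{-c/\varepsilon})$, since the derivatives can be placed on $K$. The contribution of $\chi V$ is smooth across $\varepsilon=0$, and $W_J$ is its Taylor polynomial in $\varepsilon$. This proves part 1.

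Since $V$ is bounded, $|V(\xi+\varepsilon y)-T(y)|\lesssim|\varepsilon y|^{J+1}$ for all $y$. Also $\|T\|\gtrsim\varepsilon^k$, because some derivative of $V$ of order $k$ is nonzero near $0$. All norms on polynomials of degree at most $J$ are equivalent, so

$$
\int|V(\xi+\varepsilon y)|K\,dy\asymp\|T\|,\qquad \mathcal E\lesssim\|T\|^2 .
$$

At an extremum $V$ has one sign near $0$, and part 2 follows.

For part 3, multiplying (2) by $\nabla v$ and integrating gives

$$
\int U\,\nabla(v^2)\,dy=0. \tag{4}
$$

Hence $\int\nabla(\chi V)(\xi+\varepsilon y)\,v^2dy=O(e^{-c/\varepsilon})$. By Lemma 3.1 and Taylor's formula,

$$
\Big|\int yv^2\Big|\lesssim\sqrt{\mathcal E}\lesssim|V(\xi)|+\varepsilon|\nabla V(\xi)|+\varepsilon^2 .
$$

Expanding $\nabla(\chi V)$ about $\xi$ therefore gives $|\nabla V(\xi)|\lesssim\varepsilon|V(\xi)|+\varepsilon^2$. The Łojasiewicz gradient inequality [16] implies $|V|\lesssim|\nabla V|$ near $0$. Thus $|V(\xi)|+|\nabla V(\xi)|\lesssim\varepsilon^2$, and so $\sqrt{\mathcal E}\lesssim\varepsilon^2$. $\square$

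## Appendix B. Proof of Theorem 4.1(ii)

The argument follows the usual scheme for passing from a dominant eigenvalue to nonlinear instability. Constants here may depend on the soliton.

On $v^\perp$ put $|a|_*^2=\langle L_-^{-1}a,a\rangle\asymp\|a\|_{H^{-1}}^2$. Interpolation gives

$$
\langle L_+a,a\rangle\ge c\|a\|_{H^1}^2-C|a|_*^2. \tag{5}
$$

So $-\omega^2=\inf\{\langle L_+a,a\rangle:a\perp v,\ |a|_*=1\}$ is finite and negative. Both quadratic forms are weakly lower semicontinuous, so the infimum is attained at some $a_*$. It satisfies $L_+a_*=-\omega^2L_-^{-1}a_*+\kappa v$ for some $\kappa\in\mathbb R$. With $b_*=\omega L_-^{-1}a_*-\kappa v/\omega$ we get $L_-b_*=\omega a_*$ and $L_+a_*=-\omega b_*$. This is the required eigenvalue.

Suppose that the soliton is stable. The rescaled NLS is locally well posed in $H^1$ and conserves power and action [17]. For small $t>0$, take the datum $v+ta_*$, normalized to the power of $v$. Its action is less than that of $v$.

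Write the solution as $e^{i(z+\vartheta(z))}(v+a+ib)$ with $b\perp v$, and let $\varrho=\|a+ib\|_{H^1}$. By stability, $\sup_z\varrho\to0$ as $t\to0$. With $\alpha=\min(1,p-1)$ we have $\vartheta_z=O(\varrho)$ and, in $H^{-1}$,

$$
a_z=L_-b+O(\varrho^{1+\alpha}),\qquad b_z=-L_+a-\vartheta_zv+O(\varrho^{1+\alpha}).
$$

Let $a^\perp$ be the projection of $a$ onto $v^\perp$, and put $X=|a^\perp|_*$. The conservation laws give $\langle a,v\rangle=O(\varrho^2)$ and

$$
\langle L_+a^\perp,a^\perp\rangle+\langle L_-b,b\rangle\le C\varrho^{2+\alpha}.
$$

By (5), $\varrho\lesssim X$. By the definition of $\omega$,

$$
|L_-b|_*^2=\langle L_-b,b\rangle\le\omega^2X^2+CX^{2+\alpha}.
$$

Hence $X_z\le\omega X+CX^{1+\alpha}$. It follows that $X\lesssim te^{\omega z}$ as long as $te^{\omega z}$ is below a fixed small constant.

The quantity $Y=\langle a,b_*\rangle+\langle b,a_*\rangle$ satisfies $Y_z=\omega Y+O(X^{1+\alpha})$ and $Y(0)=\omega t+O(t^2)$. When $te^{\omega z}$ reaches a small fixed value $t_1$, we get $\varrho\gtrsim Y\ge\frac12\omega t_1-Ct_1^{1+\alpha}>0$. This bound is independent of $t$, which contradicts stability. $\square$

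## Appendix C. Proof of Proposition 4.1

Put $e=\sqrt{\mathcal E}/\nu$, which tends to $0$ with $\delta$. The functions $X_j=\partial_jv$ and $X_0=\frac d2v+y\cdot\nabla v$ are orthogonal to $v$. Let $j$ run over $1,\dots,d$, and also over $0$ in the critical case. Translating and dilating (2) gives

$$
L_+X_j=-(\partial_jU)v\quad(j\ge1),\qquad L_+X_0=-2v-(2U+y\cdot\nabla U)v .
$$

Here $(\partial_jU)v$ means $\partial_j(Uv)-U\partial_jv$. By Lemma 3.1,

$$
|\langle L_+X_j,g\rangle|\lesssim e\|g\|_{H^1}\qquad\text{for }g\perp v. \tag{6}
$$

Let $\mathsf Df=-\operatorname{div}(yf)$. For $i,j\ge1$, integration by parts gives

$$
2\langle L_+X_i,X_j\rangle=\int U\partial_i\partial_j(v^2),\qquad
2\langle L_+X_j,X_0\rangle=-\int U\partial_j\mathsf D(v^2),
$$

$$
2\langle L_+X_0,X_0\rangle=\int U(\mathsf D^2+2\mathsf D)(v^2).
$$

With $Q^2$ in place of $v^2$, the right-hand sides are the entries of $\|Q\|_2^2M/\nu$. Since $v^2-Q^2=2Q\phi+\phi^2$, the error made in this replacement is at most

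$$
C\|\langle y\rangle UQ\|_2\|\langle y\rangle\phi\|_{H^2}+C\|\langle y\rangle\phi\|_{H^2}^2\lesssim e^2 .
$$

The same replacement in (4) gives $\varepsilon|\nabla W|\lesssim\mathcal E/\nu$. For $X=\sum c_jX_j$ we have shown that

$$
\langle L_+X,X\rangle=\frac{\|Q\|_2^2}{2\nu}\Big(c^TM_*c+O(\mathcal E/\nu)|c|^2\Big). \tag{7}
$$

**Part 1.** For $p\le1+4/d$, the form of $L^0$ is nonnegative on $Q^\perp$. It vanishes there only on the span of the $\partial_jQ$ and, in the critical case, of $\Lambda Q=\frac d2Q+y\cdot\nabla Q$ [13, 14].

It follows that $\langle L_+g,g\rangle\gtrsim\|g\|_{H^1}^2$ whenever $g$ is orthogonal to $v$ and to all the $X_j$. Otherwise there is a normalized sequence, with $\delta\to0$, along which $\limsup\langle L_+g,g\rangle\le0$. Its weak limit has nonpositive $L^0$-form and satisfies the limiting orthogonality conditions, so it is zero. Then $\langle L_+g,g\rangle\ge\gamma-o(1)$, a contradiction.

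Write $f\perp v$ as $X+g$. By (6), the cross term $2\langle L_+X,g\rangle$ is at most $\frac12\langle L_+g,g\rangle+Ce^2|c|^2$ in modulus. With (7), $L_+$ is coercive on $v^\perp$ if $C_0$ is large. Theorem 4.1(i) applies.

**Part 2.** For $p\le1+4/d$, use (7) and Theorem 4.1(ii). For $p>1+4/d$,

$$
\langle L_+X_0,X_0\rangle\to\langle L^0\Lambda Q,\Lambda Q\rangle=-\Big(\frac{d(p-1)}2-2\Big)\frac{d(p-1)}{2(p+1)}\int Q^{p+1}<0,
$$

and Theorem 4.1(ii) applies again.

**Part 3.** Let $c$ be a unit eigenvector for $\lambda_{\min}(H)$, and put $X=c\cdot\nabla v$. Since $L_+v=-(p-1)v^p$, we have $\langle L_+v,v\rangle<0$ and $\langle L_+v,X\rangle=0$. By (7), $L_+$ is negative on the span of $v$ and $X$.

Also $L_-\big((c\cdot y)v\big)=-2X$, so $\langle L_-^{-1}X,X\rangle=\|v\|_2^2/4$. For large $C_0$, Theorem 4.1(ii) and (7) give $\omega^2\ge|\lambda_{\min}(H)|/\nu$. Finally $\Omega=\nu\omega$ and $\nu\varepsilon^2=N^2$. $\square$

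## Appendix D. Proof of Lemmas 4.1 and 4.3

By Lemma 3.2, replacing $W$ by $W_J$ changes every quantity in the two lemmas by $O(\varepsilon^5|W|)$. In this appendix $W$ stands for the analytic function $W_J$.

We use the curve selection lemma [16]. If the origin lies in the closure of a semianalytic set $S$, there is an analytic arc that starts at the origin and otherwise lies in $S$. Matrix inequalities define semianalytic sets, through the signs of principal minors.

**Relations along an arc.** Consider an arc on which $\varepsilon>0$ and $|\nabla W|\le2C_1\varepsilon|W|$. All quantities on it are convergent Puiseux series in $\varepsilon$. In particular $W\sim c\,\varepsilon^m$ with $c\ne0$ and $m>0$.

Let $\mathcal D=\varepsilon\,d/d\varepsilon$ be the derivative along the arc, and put $\eta=\mathcal D\xi$. Then $|\eta|\lesssim|\xi|$ and $\mathcal D=D+\eta\cdot\nabla$. Estimates for Puiseux series are preserved by $\mathcal D$. Applying $\mathcal D$ in turn to $W$, $\nabla W$ and $DW$ gives

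$$
DW=(m+o(1))W,\qquad (\nabla^2W)\eta+\nabla DW=O(\varepsilon W), \tag{8}
$$

$$
D^2W+\eta\cdot\nabla DW=(m^2+o(1))W. \tag{9}
$$

**Lemma 4.1.** If the lemma fails, there is such an arc on which $\lambda_{\min}(H)\ge7C_1\varepsilon^2W$ and $\lambda_{\min}(M)\le2C_1\varepsilon^2W$.

Let $c_*=(\eta/\varepsilon,1)$. By (8) and (9), the first $d$ components of $Mc_*$ are $O(\varepsilon^2W)$, and $c_*^TMc_*=(m^2+2m+o(1))W$. Moreover $\varepsilon^2|c_*|^2\to0$. Any vector can be written as $c=(a,0)+tc_*$, and then

$$
c^TMc-2C_1\varepsilon^2W|c|^2\ge3C_1\varepsilon^2W|a|^2-O(\varepsilon^2W)|t||a|+(m^2+2m+o(1))Wt^2 .
$$

For small $\varepsilon$ this is positive unless $c=0$, a contradiction. $\square$

**Lemma 4.3.** If the lemma fails, the origin lies in the closure of the semianalytic set of triples $(\xi,\varepsilon,\kappa)$ with

$$
\varepsilon,\kappa>0,\qquad|\nabla W|\le2C_1\varepsilon|W|,\qquad(\varepsilon^2+|\xi|^2)\nabla^2W\ge-\kappa|W|I .
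$$

Take an arc in this set. Since $W<0$, $\kappa\to0$ and $|\eta|\lesssim|\xi|$, we have $\eta^T(\nabla^2W)\eta/W\le o(1)$ and $\varepsilon^2\Delta W/W\le o(1)$. With (8) and (9), this gives

$$
\frac{DW}W\to m,\qquad\frac{D^2W}W\le m^2+o(1),\qquad\frac{\varepsilon^2\Delta W}W\le o(1). \tag{10}
$$

The coefficients of $T/W$ are bounded Puiseux series, so $T/W$ converges to a polynomial $P$ with $\int PK=1$. Since $V\le0$ near $0$ and $\varepsilon^{J+1}=o(W)$, we have $P\ge0$. If $y^a$ occurs in $P$, then $|W|\lesssim\varepsilon^{|a|}$. Hence $\deg P\le m$. Finally,

$$
D^jW=\int\big((y\cdot\nabla)^jT\big)K,\qquad\varepsilon^2\Delta W=\int(\Delta_yT)K+O(\varepsilon^{J+1}).
$$

By (10), $P$ satisfies the hypotheses of Lemma 4.2 and $\int(\Delta P)K\le0$. This contradicts that lemma. $\square$

## Appendix E. Proof of Lemma 4.2

Suppose that $\int(\Delta P)K\le0$. Write $r=|y|$.

**Step 1: reduction to $m\ge6$.** The degree of $P$ is even. Suppose that it is at most $4$, and let $a_0+a_1r^2+a_2r^4\ge0$ be the spherical mean of $P$. With $k_2=\int r^2K$, our assumption reads $2da_1+4(d+2)a_2k_2\le0$.

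If $a_2=0$, positivity forces $a_1=0$, and then $m=0$. If $a_2>0$, then $m\ge4$ and $a_1<-2a_2k_2$. Positivity gives $a_0\ge a_1^2/(4a_2)$, so

$$
m-4=-4a_0-2a_1k_2\le-\frac{a_1}{a_2}(a_1+2a_2k_2)<0 .
$$

Both cases are impossible. Hence $m\ge\deg P\ge6$.

**Step 2: monotonicity properties of $Q$.** Let a dot denote $r\,d/dr$, and put

$$
\sigma=\frac{p-1}2\le\frac2d,\qquad q=Q^{p-1},\qquad w=-\frac{Q'}{rQ}>0,\qquad h=2r^2w,\qquad s=-\frac{\dot w}w .
$$

Then $\dot K=-hK$, $\dot q=-\sigma hq$ and $\dot h=h(2-s)$. The equation for $Q$ becomes

$$
1-q=w\,(h/2+s-d). \tag{11}
$$

At the origin it gives $q_0=1+dw_0$, where $q_0=q(0)$ and $w_0=w(0)$.

Put $B=s-\sigma h/2$ and $\beta=1+\sigma-\sigma d/2>0$. Differentiating (11) gives

$$
\dot s=s(h+s-d)+h(\sigma q/w-1),\qquad \dot B=B(h+s-d)+h(\sigma/w-\beta).
$$

With the integrating factor $\Phi=r^dwK$, these read

$$
(\Phi s)^{\cdot}=\Phi h(\sigma q/w-1),\qquad(\Phi B)^{\cdot}=\Phi h(\sigma/w-\beta).
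$$

Both $\Phi s$ and $\Phi B$ vanish at $r=0$ and at $r=\infty$.

Suppose that $s<0$ on a maximal interval. There $q/w$ decreases, since its logarithmic derivative is $s-\sigma h$. So $(\Phi s)^\cdot$ can change sign only from positive to negative. As $\Phi s$ vanishes at both ends, it is nonnegative on the interval, a contradiction.

Hence $s\ge0$ and $w$ is nonincreasing. It follows that $(\Phi B)^\cdot$ can change sign only from negative to positive, so $B\le0$. We have proved

$$
0\le s\le\sigma h/2\le h/d. \tag{12}
$$

Consequently

$$
\Big(\frac w{\sqrt q}\Big)^{\cdot}=-\frac{Bw}{\sqrt q}\ge0,\qquad
\Big(\frac{4-\sigma h}{\sqrt q}\Big)^{\cdot}=\frac{\sigma hB}{\sqrt q}\le0,\qquad
\Big(\frac{2d-h}w\Big)^{\cdot}=\frac{2(ds-h)}w\le0. \tag{13}
$$

**Step 3: a lower bound for $w$.** Let $I_j=\int q^{j/2}K$. Integration by parts gives $\int hq^{j/2}K=dI_j/(1+j\sigma/2)$. By (13), $\sqrt{q/q_0}\ge1-\sigma h/4$, so

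$$
I_{j+1}\ge\sqrt{q_0}\,\Big(1-\frac{\sigma d}{4+2j\sigma}\Big)I_j .
$$

We have $I_0=1$, and the Pohozaev identity gives $I_2=(1+\sigma)/\beta$. Therefore

$$
q_0\le\Big[\Big(1-\frac{\sigma d}4\Big)\Big(1-\frac{\sigma d}{4+2\sigma}\Big)\Big(1-\frac{\sigma d}{2+2\sigma}\Big)\Big]^{-1}\le2d+2 .
$$

The last inequality holds because the middle expression increases with $\sigma$ and equals $2d+2$ at $\sigma=2/d$. Thus $w_0\le Z:=2+1/d$.

Put $\zeta=w/w_0\le1$ and $t=h-d$. By (13), $q\le q_0\zeta^2$. Inserting this into (11) gives

$$
0\le1-\zeta^2\le w_0\zeta\,(d\zeta+h/2+s-d).
$$

The right side is nonnegative, so we may replace $w_0$ by $Z$. We obtain $\zeta\ge\psi(t+2s)$, where $\psi(x)$ is the positive root of

$$
(2d+2)\psi^2+\tfrac Z2(x-d)\psi=1. \tag{14}
$$

Solving (14) for $x$ shows that $\psi$ is convex and decreasing on $\mathbb R$, and that $(x-d)\psi(x)$ is increasing. We claim that

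$$
(t+s)\zeta\ge t\,\psi(t+hs/t)\qquad\text{for }t>0. \tag{15}
$$

Let $x_1=t+hs/t$ and $x_2=t+2s$. If $t\le d$, then $x_1\ge x_2$ and (15) is immediate. If $t>d$, then $d<x_1\le x_2$, so $\psi(x_2)\ge\psi(x_1)(x_1-d)/(x_2-d)$. The claim then follows from the identity

$$
(t+s)(x_1-d)-t(x_2-d)=s^2+ds^2/t\ge0 .
$$

**Step 4: a moment problem.** Let $\mathbb E$ denote the mean with respect to the probability measure $PK\,dy$. With $\mathsf D$ as in Appendix C,

$$
\mathsf DK=tK,\qquad\mathsf D^2K=(t^2-2h+hs)K,\qquad\Delta K=2w(t+s)K .
$$

Put $n=d+m$ and $b=n(m+2)/m$. After integration by parts, our assumptions become

$$
\mathbb Et=m,\qquad\mathbb E(t^2+hs)\le m^2+2n=m(b-d),\qquad\mathbb E\,\zeta(t+s)\le0. \tag{16}
$$

In particular, $h$ has mean $n$ and variance at most $2n$.

**Step 5: the case $b<2d$.** By (12), $h$ increases wherever $0<h<2d$. So it crosses the level $d$ exactly once, at a point where $\zeta=\zeta_*>0$, say. The last inequality in (13) gives $\zeta t\ge\zeta_*t(1-t/d)$ on both sides of that point. Hence

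$$
\mathbb E\,\zeta(t+s)\ge\zeta_*\big(m-\mathbb Et^2/d\big)\ge\zeta_*m(2d-b)/d>0,
$$

contrary to (16).

**Step 6: the case $b\ge2d$.** Let $\mu=\mathbb E(d-h)_+$. For $h\ge0$ we have $(d-h)_+\le d(1-h/b)^2$. Also $\mathbb E(b-h)^2\le(b-n)^2+2n$. Together these give

$$
\frac\mu m\le\bar\tau:=\frac{2d(b-d)}{b\,m(m+2)}. \tag{17}
$$

Where $t\le0$ we have $\zeta(t+s)\ge t$. Where $t>0$ we use (15), and apply Jensen's inequality with the weight $t_+$, whose mean is $m+\mu$. By (16),

$$
\mu\ge\mathbb E\big[t_+\psi(t+hs/t)\big]\ge(m+\mu)\,\psi\Big(\frac{m(b-d)}{m+\mu}\Big).
$$

Thus $\rho=\mu/(m+\mu)$ satisfies $\rho\ge\psi\big((1-\rho)(b-d)\big)$. By (14),

$$
\big(d+\tfrac32\big)\rho^2+\big(1+\tfrac1{2d}\big)(b-2d)\rho(1-\rho)\ge1 .
$$

In terms of $\tau=\mu/m$ this is

$$
\big(d+\tfrac12\big)\,\tau\,(\tau+b/d-2)\ge1+2\tau. \tag{18}
$$

The ratio of the left side to the right side increases with $\tau$. By (17), inequality (18) therefore holds at $\tau=\bar\tau$.

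Put $\theta=d/(b-d)\in(0,1]$ and $\ell=m-2\theta\ge4$. From $b-d=m+2+2d/m$ we get

$$
d=\frac{\theta m(m+2)}\ell,\qquad\bar\tau=\frac{2\theta}{(1+\theta)\ell},\qquad\frac bd-2=\frac{1-\theta}\theta .
$$

Using $\ell\ge4$,

$$
\bar\tau\Big(\bar\tau+\frac{1-\theta}\theta\Big)=\frac2{(1+\theta)\ell}\Big(1-\theta+\frac{2\theta^2}{(1+\theta)\ell}\Big)\le\frac{2-\theta^2}{(1+\theta)^2\ell}.
$$

On $[0,1]$ we have $\theta(2-\theta^2)\le\frac25(1+\theta)^2$. Indeed, the tangent bounds $\theta^3\ge\frac34\theta-\frac14$ and $\theta^2\ge\theta-\frac14$ give $5\theta^3+2\theta^2-6\theta+2\ge\frac14(1-\theta)\ge0$.

Multiplying (18) at $\tau=\bar\tau$ by $\ell^2$ now yields

$$
\tfrac25m(m+2)+\ell\ \ge\ \ell\Big(\ell+\frac{4\theta}{1+\theta}\Big)\ \ge\ \ell m .
$$

Hence $\frac25m(m+2)\ge(m-2)(m-1)$, that is, $3m^2-19m+10\le0$. This is false for $m\ge6$, which completes the proof. $\square$
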